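# Short proofs of the Akemann–Ebke–Parra theorems on planar skew-orthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akemann, Ebke and Parra proved that planar orthogonal polynomials satisfy a three-term recurrence exactly when a certain explicit combination of them is skew-orthogonal. We give a short proof of both directions, including the formulas and the positivity of the skew-norms, using no outside result. The point is that the recurrence is itself a skew-orthogonality condition. We also give one short argument for their two formulas for the Bergman-like Hermite and Laguerre kernels.

## 1. The main theorem

Let $\mu$ be a positive Borel measure on $\mathbb C$ with finite moments, whose support contains infinitely many non-real points. Put

$$
\langle f,g\rangle=\int f\bar g\,d\mu,\qquad
[f,g]=\int\bigl(f(z)g(\bar z)-g(z)f(\bar z)\bigr)(z-\bar z)\,d\mu(z).
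$$

Let $p_n$ be the monic orthogonal polynomials for $\langle\cdot,\cdot\rangle$, and let $h_n=\langle p_n,p_n\rangle$. They satisfy a *three-term recurrence* if

$$
zp_n=p_{n+1}+b_np_n+c_np_{n-1},\qquad b_n,c_n\in\mathbb R,\quad n\ge0,\quad p_{-1}=0. \tag{1}
$$

Polynomials $q_n\in\mathbb R[z]$ with $\deg q_n=n$ form a *skew-orthogonal system* if

$$
[q_{2k},q_{2l}]=[q_{2k+1},q_{2l+1}]=0,\qquad [q_{2k},q_{2l+1}]=r_k\delta_{kl}, \tag{2}
$$

with all $r_k>0$. This covers the setting of Akemann, Ebke and Parra [AEP]; see Section 4.

Given real numbers $\lambda_0,\lambda_1,\dots$, define

$$
q_0=1,\qquad q_{2k+1}=p_{2k+1},\qquad q_{2k+2}=p_{2k+2}+\lambda_kq_{2k}. \tag{3}
$$

Equivalently, $q_{2k}=\sum_{j\le k}\mu_{k,j}p_{2j}$ with $\mu_{k,j}=\prod_{l=j}^{k-1}\lambda_l$, which is the notation of [AEP].

**Theorem 1** ([AEP, Theorem 3.1]).

*(i) If (3) is a skew-orthogonal system, then (1) holds.*

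*(ii) If (1) holds, then (3) is a skew-orthogonal system for exactly one sequence $(\lambda_k)$. For this sequence,*

$$
r_k=2(h_{2k+1}-c_{2k+1}h_{2k})>0,\qquad
\lambda_k=\frac{h_{2k+2}-c_{2k+2}h_{2k+1}}{h_{2k+1}-c_{2k+1}h_{2k}}.
$$

### Previous proofs

The simplest earlier proof of Theorem 1 that I know is the original one.

- For (i), it expands $zp_n$ in the $p_m$ and eliminates the coefficients in four parity classes.
- For (ii), it expands and evaluates all the products $[q_m,q_n]$, with three subcases for mixed parity, and then solves a recursion for $\mu_{k,j}$.
- The positivity of $r_k$, which is needed even to define $\lambda_k$, comes from de Bruijn's integration formula for the $N$-particle partition function [AEP, Remark 2.5].

The construction is surveyed in [BF, §5] and used in [ABO]. A different construction, for tridiagonal moment matrices, is in [ABN]. On the real line, formulas like (3) go back to [AFNM, AvM], where they come from a tridiagonal skew-symmetric matrix.

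The other principal results of [AEP] are two kernel formulas, stated below as Theorem 2. Their proofs first treat the rotationally invariant case by differential equations, following [M, Ka, A]. They then transfer the result through integral representations of the polynomials. In the Laguerre case this involves fourfold Bessel integrals.

Later, Byun and Ebke [BE, Proposition 1.1] and Byun and Noda [BN, Theorem 1.1(ii)] found differential equations for the two finite kernels. Byun and Noda point out that their method can be used to rederive the Laguerre limit.

### What is new

The theorems are those of [AEP]. The contribution is in the proofs.

1. For Theorem 1, we read (1) as saying that $p_n$ is skew-orthogonal to all polynomials of degree at most $n-2$. Part (i) is then immediate, and (ii) is one linear equation for each $\lambda_k$. Positivity comes out of the same step. No Pfaffians, multiple integrals or prior existence theorem are needed.
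2. For Theorem 2, one telescoping sum gives both of the equations of [BE] and [BN]. The limiting equation has only one antisymmetric entire solution, so it suffices to differentiate the claimed formula. In the Laguerre case the integrand becomes an exact derivative, and no Bessel integral has to be evaluated.

The elementary identities (4) below appear in [AEP], where the second is used to prove uniqueness.

## 2. Proof of Theorem 1

Let $V_n$ be the space of real polynomials of degree less than $n$. Write $g\perp V_n$ if $[f,g]=0$ for all $f\in V_n$. Thus $\perp$ always refers to the skew form.

In both parts of the theorem the $p_n$ are real, by (3) in part (i) and by (1) in part (ii). So $\langle\cdot,\cdot\rangle$ is real on $\mathbb R[z]$. Multiplying out the definition of $[\cdot,\cdot]$ gives, for real polynomials $f\neq0$ and $g$,

$$
[f,g]=2\langle zf,g\rangle-2\langle f,zg\rangle,\qquad
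[f,zf]=\int|f|^2\,|z-\bar z|^2\,d\mu>0. \tag{4}
$$

We now restate (1) and (2) in the same language.

For $f\in V_{n-1}$ we have $\langle zf,p_n\rangle=0$, so $[f,p_n]=-2\langle f,zp_n\rangle$. The recurrence says precisely that $\langle f,zp_n\rangle=0$ for all such $f$. Hence (1) is equivalent to

$$
p_n\perp V_{n-1}\qquad(n\ge1). \tag{R}
$$

Since $q_0,\dots,q_{2k-1}$ span $V_{2k}$ and the form is alternating, the relations (2) are equivalent to

$$
q_{2k}\perp V_{2k},\qquad q_{2k+1}\perp V_{2k}\qquad(k\ge0). \tag{S}
$$

Note that $q_{2k}\perp V_{2k}$ implies $q_{2k}\perp V_{2k+1}$, because $[q_{2k},q_{2k}]=0$.

**Proof of (i).** Assume (S). Then

$$
p_{2k+1}=q_{2k+1}\perp V_{2k},\qquad p_{2k+2}=q_{2k+2}-\lambda_kq_{2k}\perp V_{2k+1}.
$$

This is (R).

**Proof of (ii).** Assume (R). By (1) and (4),

$$
s_n:=[p_{n-1},p_n]=2(h_n-c_nh_{n-1}).
$$

The condition on $q_{2k+1}=p_{2k+1}$ in (S) is part of (R). Suppose inductively that $q_{2k}\perp V_{2k}$, which is trivial for $k=0$. Since $q_{2k}-p_{2k}\in V_{2k}$ and $p_{2k+1}-zq_{2k}\in V_{2k+1}$,

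$$
s_{2k+1}=[q_{2k},p_{2k+1}]=[q_{2k},zq_{2k}]>0 .
$$

The second expression is $r_k$.

Both $p_{2k+2}$ and $q_{2k}$ are $\perp V_{2k+1}$, so $q_{2k+2}\perp V_{2k+1}$ for every $\lambda_k$. Therefore $q_{2k+2}\perp V_{2k+2}$ if and only if

$$
0=[p_{2k+1},q_{2k+2}]=s_{2k+2}-\lambda_ks_{2k+1}.
$$

The unique solution is $\lambda_k=s_{2k+2}/s_{2k+1}$. This completes the induction. ∎

## 3. The Bergman-like kernels

Fix $0<\tau<1$ and $\nu>-1$. We treat the following two cases together.

| | Hermite | Laguerre |
|---|---|---|
| weight | $\exp\Bigl(-\frac{\lvert z\rvert^2-\tau\operatorname{Re}z^2}{1-\tau^2}\Bigr)$ | $\lvert z\rvert^\nu K_\nu\Bigl(\frac{2\lvert z\rvert}{1-\tau^2}\Bigr)\exp\Bigl(\frac{2\tau\operatorname{Re}z}{1-\tau^2}\Bigr)$ |
| $p_n(z)$ | $(\tau/2)^{n/2}H_n(z/\sqrt{2\tau})$ | $(-\tau)^nn!\,L_n^{(\nu)}(z/\tau)$ |
| $\gamma_n$ | $n$ | $n(n+\nu)$ |
| $\kappa$ | $\tau$ | $\tau^2$ |

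Put $g_n=\gamma_1\cdots\gamma_n$. The listed $p_n$ are the monic orthogonal polynomials of these weights, with $h_n=h_0g_n$ and $c_n=\kappa\gamma_n$ (see [EM] and [A]). This fact serves only to identify the kernel with the explicit sum (5).

Scale the weight so that $r_0=1$, and define

$$
d_{-1}=d_0=1,\qquad d_n=\gamma_nd_{n-2},\qquad e_n=p_n/d_n .
$$

Then $g_n=d_nd_{n-1}$. Since $s_n=2(1-\kappa)h_n$, Theorem 1 gives $\lambda_k=\gamma_{2k+2}$ and $r_k=g_{2k+1}/\gamma_1$. Thus $q_{2k}=d_{2k}\sum_{l\le k}e_{2l}$, and the kernel of the system is

$$
\begin{aligned}
\sigma_N(z,u)&:=\sum_{k<N}\frac{q_{2k+1}(z)q_{2k}(u)-q_{2k}(z)q_{2k+1}(u)}{r_k}\\
&=\gamma_1\sum_{0\le l\le k<N}\bigl(e_{2k+1}(z)e_{2l}(u)-e_{2l}(z)e_{2k+1}(u)\bigr).
\end{aligned}\tag{5}
$$

To avoid branch cuts, we use the entire function

$$
F(v)=\sum_{n\ge0}\frac{v^n}{n!\,(\nu+1)_n}=\Gamma(\nu+1)\,v^{-\nu/2}I_\nu(2\sqrt v).
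$$

It satisfies $vF''+(\nu+1)F'=F$.

**Theorem 2** ([AEP, Theorems 4.1 and 4.7]). *As $N\to\infty$, $\sigma_N\to S$ locally uniformly on $\mathbb C^2$. In the Hermite case,*

$$
S(z,u)=\frac{\sqrt{\pi/2}}{1+\tau}\,\exp\Bigl(\frac{z^2+u^2}{2(1+\tau)}\Bigr)\operatorname{erf}\Bigl(\frac{z-u}{\sqrt{2(1-\tau^2)}}\Bigr).
$$

*In the Laguerre case, with $x=z/(1-\tau^2)$ and $y=u/(1-\tau^2)$,*

$$
S(z,u)=\frac{(\nu+1)\,e^{-\tau(x+y)}}{(1-\tau^2)^{\nu+1}}
\int_0^{\pi/2}\sinh\bigl((x-y)\cos\alpha\bigr)\,F(xy\sin^2\alpha)\,\sin^\nu\!\alpha\,d\alpha .
$$

We use the standard recurrence and differentiation rules for $H_n$ and $L_n^{(\nu)}$, which are written out in Step 2. We also use the classical formulas of Mehler and Hille–Hardy [NIST, 18.18.28 and 18.18.27]. For $|t|<1$ and $\xi,\eta\in\mathbb C$, these read

$$
\begin{aligned}
\sum_{n\ge0}\frac{(t/2)^n}{n!}H_n(\xi)H_n(\eta)&=\frac1{\sqrt{1-t^2}}\exp\frac{2t\xi\eta-t^2(\xi^2+\eta^2)}{1-t^2},\\
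\sum_{n\ge0}\frac{n!\,t^n}{(\nu+1)_n}L^{(\nu)}_n(\xi)L^{(\nu)}_n(\eta)&=\frac{e^{-t(\xi+\eta)/(1-t)}}{(1-t)^{\nu+1}}\,F\Bigl(\frac{t\xi\eta}{(1-t)^2}\Bigr).
\end{aligned}\tag{6}
$$

At $t=\kappa$ they evaluate $\mathcal K(z,u):=\sum_n p_n(z)p_n(u)/g_n$ in the two cases as

$$
\mathcal K=\frac1{\sqrt{1-\tau^2}}\exp\Bigl(\frac{z^2+u^2}{2(1+\tau)}-\frac{(z-u)^2}{2(1-\tau^2)}\Bigr),
\qquad
\mathcal K=\frac{e^{-\tau(x+y)}F(xy)}{(1-\tau^2)^{\nu+1}}. \tag{7}
$$

**Proof of Theorem 2.**

*Step 1: convergence.* Choose $\rho>1$ with $\rho^2\kappa<1$. By (6) with $t=\rho^2\kappa$ and $\eta=\bar\xi$, the sum $\sum_n\rho^{2n}|p_n(z)|^2/g_n$ is bounded on compact sets.

Since $\gamma_n$ is increasing, comparing factors gives $d_{n-1}\le Cd_n$ with $C=\max(1,1/\gamma_1)$. Hence

$$
|e_n|^2\le C|p_n|^2/g_n=O(\rho^{-2n})
$$

on compact sets. So (5) converges absolutely and locally uniformly to an antisymmetric entire function $\sigma$.

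*Step 2: a differential equation.* In each case there is a differential operator $A$ with

$$
Ap_n=\gamma_np_{n-1}-p_{n+1}. \tag{8}
$$

In the Hermite case, $p_n'=np_{n-1}$ and $zp_n=p_{n+1}+\tau np_{n-1}$. So we take

$$
A=(1+\tau)\partial_z-z.
$$

In the Laguerre case, put $B_z=z\partial_z^2+(\nu+1)\partial_z$. The standard rules read

$$
B_zp_n=\gamma_np_{n-1},\qquad zp_n'=np_n+\tau\gamma_np_{n-1},
$$

$$
zp_n=p_{n+1}+\tau(2n+\nu+1)p_n+\tau^2\gamma_np_{n-1}.
$$

So we take

$$
A=(1-\tau^2)B_z+\tau(2z\partial_z+\nu+1)-z=e^{-\tau x}(B_x-x)\,e^{\tau x}. \tag{9}
$$

Put $f_n=p_n/d_{n-1}$ and $f_{-1}=0$. Then (8) says $Ae_n=f_{n-1}-f_{n+1}$. Apply $A$ to (5) in the variable $z$. The first term telescopes in $k$, and the second in $l$:

$$
\begin{aligned}
\gamma_1^{-1}A\sigma_N&=\sum_{l<N}\bigl(f_{2l}(z)-f_{2N}(z)\bigr)e_{2l}(u)+\sum_{k<N}f_{2k+1}(z)e_{2k+1}(u)\\
&=\sum_{n<2N}\frac{p_n(z)p_n(u)}{g_n}-f_{2N}(z)\sum_{l<N}e_{2l}(u).
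\end{aligned}
$$

These are the equations of [BE] and [BN]. By Step 1,

$$
|f_n|=\gamma_{n+1}\frac{d_n}{d_{n+1}}|e_n|\le C\gamma_{n+1}|e_n|\to0.
$$

Locally uniform limits of entire functions commute with differentiation, so $A\sigma=\gamma_1\mathcal K$.

*Step 3: uniqueness.* An entire function $f$ with $Af=0$ and $f(0)=0$ is zero. Indeed, if its lowest term were $az^m$ with $m\ge1$, the coefficient of $z^{m-1}$ in $Af$ would be $(1+\tau)\gamma_ma$ or $(1-\tau^2)\gamma_ma$, which is nonzero.

Now let $U(z,u)$ be entire and antisymmetric, with $AU=0$. From $U(0,0)=0$ we get $U(\cdot,0)=0$. Hence $U(0,u)=0$ for every $u$, and so $U=0$.

The claimed limit $S$ is entire and antisymmetric. It therefore remains only to check that $AS=\gamma_1\mathcal K$.

*Step 4: the check.* In the Hermite case, let $E=\exp\frac{z^2+u^2}{2(1+\tau)}$. Then $A(E\phi)=(1+\tau)E\,\partial_z\phi$ for any entire $\phi$. Since $\operatorname{erf}'(w)=2e^{-w^2}/\sqrt\pi$, the function $AS$ is the first expression in (7).

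In the Laguerre case, by (7) and (9), we must show that $B_x-x$ maps the integral in $S$ to $F(xy)$. We may differentiate under the integral sign because $\sin^\nu\alpha$ is integrable. Put $w=(x-y)\cos\alpha$ and $v=xy\sin^2\alpha$. The equation for $F$ gives $B_xF(v)=y\sin^2\!\alpha\,F(v)$. By the product rule,

$$
(B_x-x)\bigl(F(v)\sinh w\bigr)
=\bigl((\nu+1)F(v)+2vF'(v)\bigr)\cos\alpha\cosh w-(x-y)\sin^2\!\alpha\,F(v)\sinh w .
$$

After multiplication by $\sin^\nu\alpha$, the right side is exactly

$$
\frac{\partial}{\partial\alpha}\Bigl(\sin^{\nu+1}\!\alpha\;F(v)\cosh w\Bigr).
$$

Its integral over $[0,\pi/2]$ is $F(xy)$, because $\nu>-1$. ∎

## 4. Remarks on the hypotheses

These remarks are not used in the proofs. They confirm that Theorem 1 has the full generality of [AEP].

**The support.** In [AEP, (2.2)] the partition functions

$$
Z_N=\int\prod_{k>l}|z_k-z_l|^2|z_k-\bar z_l|^2\prod_{j=1}^N|z_j-\bar z_j|^2\,d\mu(z_j)
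$$

are positive for all $N$. This forces infinitely many non-real points in the support, since otherwise the integrand vanishes almost everywhere for large $N$. The condition is also necessary: without it $[\cdot,\cdot]$ has finite rank, and no skew-orthogonal system exists. The further assumption in [AEP] that the support is symmetric is not needed.

**Real coefficients.** As in [AEP, §2.1 and the discussion of (3.3)], skew-orthogonal polynomials are taken in $\mathbb R[z]$, and a real recurrence includes the reality of the $p_n$. If $\mu$ is invariant under conjugation, the $p_n$ and the polynomials (3) are automatically real.

For general $\mu$, the convention cannot be dropped from part (i). By Durán's theorem [D], every real sequence is the moment sequence of a real Schwartz function supported in $[0,\infty)$. Choose such a function $\varphi$ with $\int r^n\varphi(r)\,dr=\delta_{n1}$, and set

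$$
d\mu(re^{i\theta})=\bigl(e^{-r}+|\varphi(r)|+\varphi(r)\sin\theta\bigr)\,dr\,d\theta .
$$

Then $p_1=z-i\pi/h_0$, and $p_n=z^n$ for $n\ne1$. The term containing $\sin\theta$ does not contribute to $[\cdot,\cdot]$, and adding a multiple of $q_0$ to $q_1$ preserves (2). So (3) satisfies (2), with the $\lambda_k$ of the radial part of $\mu$. However, $b_1=-i\pi/h_0$ is not real.

## References

- **[A]** G. Akemann, *The complex Laguerre symplectic ensemble of non-Hermitian matrices*, Nucl. Phys. B 730 (2005), 253.
- **[ABN]** G. Akemann, S.-S. Byun, K. Noda, *Pfaffian structure of the eigenvector overlap for the symplectic Ginibre ensemble*, arXiv:2407.17935.
- **[ABO]** G. Akemann, S.-S. Byun, S. Oh, *Spectral moments of complex and symplectic non-Hermitian random matrices*, arXiv:2505.12271.
- **[AEP]** G. Akemann, M. Ebke, I. Parra, *Skew-orthogonal polynomials in the complex plane and their Bergman-like kernels*, Commun. Math. Phys. 389 (2022), 621; arXiv:2103.12114.
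- **[AFNM]** M. Adler, P. J. Forrester, T. Nagao, P. van Moerbeke, *Classical skew orthogonal polynomials and random matrices*, J. Stat. Phys. 99 (2000), 141.
- **[AvM]** M. Adler, P. van Moerbeke, *The Pfaff lattice, matrix integrals and a map from Toda to Pfaff*, arXiv:solv-int/9912008.
- **[BE]** S.-S. Byun, M. Ebke, *Universal scaling limits of the symplectic elliptic Ginibre ensemble*, arXiv:2108.05541.
- **[BF]** S.-S. Byun, P. J. Forrester, *Progress on the study of the Ginibre ensembles II: GinOE and GinSE*, arXiv:2301.05022.
- **[BN]** S.-S. Byun, K. Noda, *Scaling limits of complex and symplectic non-Hermitian Wishart ensembles*, arXiv:2402.18257.
- **[D]** A. J. Durán, *The Stieltjes moments problem for rapidly decreasing functions*, Proc. Amer. Math. Soc. 107 (1989), 731.
- **[EM]** S. J. L. van Eijndhoven, J. L. H. Meyers, *New orthogonality relations for the Hermite polynomials and related Hilbert spaces*, J. Math. Anal. Appl. 146 (1990), 89.
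- **[Ka]** E. Kanzieper, *Eigenvalue correlations in non-Hermitean symplectic random matrices*, J. Phys. A 35 (2002), 6631.
- **[M]** M. L. Mehta, *Random Matrices*, 2nd edition, Academic Press.
- **[NIST]** F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.
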